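\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}

\begin{document}

\begin{center}
{\Large\bf Quickest Change Detection under Transient Dynamics:\\[3pt] The Exact Cost of Unknown Durations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Quickest change detection (QCD) is considered in the model of Zou, Fellouris and Veeravalli, where the observations pass through $L-1$ transient phases of unknown durations before reaching a persistent one. Their optimality theorem determines the delay up to $o(\log\gamma)$, where $\gamma$ is the average run length (ARL) to false alarm. Here the error is reduced to $o(1)$, uniformly over all durations and under both Lorden's and Pollak's criteria. For log-likelihood ratios with finite positive variance, the minimax extra delay caused by not knowing the durations is $\max_h\frac{h-1}{I_h}\log\log\gamma+O(1)$, where $I_h$ is the Kullback-Leibler number of phase $h$. The weighted dynamic CuSum algorithm attains it. If the log-likelihood ratios are also non-arithmetic, the optimal trade-off between the delays in the different phases is found up to $o(1)$, and is attained by a new recursion with $2L-1$ statistics. The ARL of the dynamic CuSum algorithm is also determined asymptotically, and its first-order optimality is proved without a regeneration condition.
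\end{abstract}

\section{Introduction}

In QCD, a stream of observations changes its distribution at an unknown time, and an alarm should follow the change closely while false alarms remain rare. In some systems, such as a power grid after a line outage \cite{RJDV}, the data settle into their final distribution only after several intermediate phases. The distribution in each phase may be known from a physical model even when the lengths of the phases are not.

Zou, Fellouris and Veeravalli \cite{ZFV} proved that ignorance of the durations costs nothing to first order. They left open the problem of approximating the delay and the false alarm rate more precisely. This paper addresses that problem. The cost of ignorance turns out to be unbounded, and we compute the best delays compatible with it up to a vanishing error.

\subsection{Related Work}

The dynamic CuSum (D-CuSum) algorithm was introduced in \cite{RJDV}, and a Shiryaev-Roberts analogue with geometric priors on the durations in \cite{RZV}. The weighted dynamic CuSum (WD-CuSum) algorithm is due to \cite{ZFV}. The main theorem of that paper \cite[Theorems 4 and 7]{ZFV} says that the delay of WD-CuSum is $1+o(1)$ times the optimal delay for known durations. It says the same of D-CuSum, provided that a threshold $b\sim\log\gamma$ meets the ARL constraint. This proviso is verified there, through an ARL bound of order $e^b/b^{L+1}$, only when the regeneration time of the statistic has an exponential tail. The statistic need not regenerate at all \cite[Example 2]{ZFV}. Later work treats events that spread in networks \cite{ZVLT,RVTS} and general non-stationary post-change laws \cite{LTV}. Like the general theory of Lai \cite{Lai}, these results are of first order.

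Finer results are known when the post-change observations are i.i.d. Optimality up to $o(1)$ under Pollak's criterion was proved in \cite{Pollak85,TPP} for a known post-change law, and by Siegmund and Yakir \cite{SY08} for exponential families; see also \cite{LP,FS}. These results do not cover transient dynamics. Here the unknown parameter is discrete, its relevant range grows with $\gamma$, and its effective dimension depends on the phase in which the alarm occurs.

Several ideas used below are borrowed. We average over the change-point as in \cite{Pollak85}, and for Lorden's criterion we use the weights of Moustakides \cite{Mou}. Lemma~\ref{lem:os} is a form of Lorden's result on one-sided tests \cite{Lor77}. Computing a false alarm probability by dividing by a sum of likelihood ratios is the method of \cite{SY00}. Head starts are studied in \cite{TPP}, and the two-sided random walks in our constants are those of Hinkley \cite{Hin}. A logarithmic cost per transition is familiar from universal coding \cite{Mer}.

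\subsection{Main Contributions}

First, we bound the ARL of D-CuSum below by a multiple of $e^b/b^{L-1}$ with no regeneration condition, so the proviso in \cite{ZFV} always holds. We also show that this order is exact and find the constant.

Second, we determine the optimal delay for known durations up to $O(1)$, uniformly in the durations. It can differ from the first-order formula by a term of order $\sqrt{\log\gamma}$.

Third, we prove a lower bound for rules that do not know the durations. An alarm in phase $h$ typically costs an extra delay of $(h-1)\log\log\gamma/I_h$, and WD-CuSum pays this amount up to $O(1)$.

Fourth, we construct a recursive rule that meets the lower bound up to $o(1)$.

\subsection{Paper Organization}

Section~\ref{sec:model} gives the model and Section~\ref{sec:alg} the algorithms. False alarms are treated in Section~\ref{sec:arl} and delays in Section~\ref{sec:asy}, which ends with the main result, Theorem~\ref{thm:main}. Section~\ref{sec:con} concludes. The longer proofs are in the appendix.

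\section{Problem Model}\label{sec:model}

The observations $X_1,X_2,\ldots$ are independent, and $\cF_k=\sigma(X_1,\ldots,X_k)$. The densities $f_0,\ldots,f_L$, with $L\ge2$, are known. The change-point $v=v_1\ge1$ and the durations $\bd=(d_1,\ldots,d_{L-1})\in\{0,1,\ldots,\infty\}^{L-1}$ are unknown. With $v_0=1$, $v_{i+1}=v_i+d_i$ for $i\geq 1$, and $d_L=\infty$,
\[
X_k\sim f_i\quad\text{for } v_i\le k<v_{i+1}.
\]
This law is denoted by $\mP_v^\bd$, and the law with no change by $\mP_\infty$. Let $\cC_\gamma$ be the set of stopping times with $\mE_\infty\tau\ge\gamma$. The worst-case average detection delays (WADD) of Pollak \cite{Pollak85} and Lorden \cite{Lor71} are
\[
J_{\rm P}^\bd(\tau)=\sup_v\mE_v^\bd[\tau-v\mid\tau\ge v],\qquad
J_{\rm L}^\bd(\tau)=\sup_v\operatorname{ess\,sup}\mE_v^\bd[(\tau-v)^+\mid\cF_{v-1}].
\]
The first supremum is over those $v$ with $\mP_\infty(\tau\ge v)>0$. We have $J_{\rm P}^\bd\le J_{\rm L}^\bd$. A statement about $J^\bd$ holds for each of the two criteria. The optimum for known durations is
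\[
J_*^\bd(\gamma)=\inf_{\tau\in\cC_\gamma}J^\bd(\tau).
\]

Let $Z_i=\log(f_i/f_0)$ and $I_i=\mE_{f_i}Z_i$. As in \cite{ZFV}, we always assume $0<I_i<\infty$ for $1\le i\le L$. We also assume $f_i\ne f_{i-1}$. This loses no generality, since equal consecutive phases can be merged. The finer results use one of two conditions.
\begin{itemize}
\item[(V)] Under $f_i$, the variable $Z_i$ has finite positive variance, for $1\le i\le L$.
\item[(N)] Condition (V) holds, and each $Z_i$ is non-arithmetic under $f_i$.
\end{itemize}

\subsection{Notation}

We write $b=\log\gamma$ and $m=\lceil b^{1/8}\rceil$. Limits are taken as $b\to\infty$. The positive constants $c,C$ and the terms $O(\cdot)$, $o(\cdot)$ depend only on $f_0,\ldots,f_L$. In particular, they are uniform in $v$, $\bd$ and $\tau$.

\emph{Paths.} A path of order $h\le L$ is a tuple $\theta=(v_1,\ldots,v_h)$ of integers with $1\le v_1\le\cdots\le v_h$. It assigns $f_i$ to the times in $[v_i,v_{i+1})$ for $i<h$, and $f_h$ to all times from its last change $\bar v(\theta)=v_h$ on. Its law is $\mP_\theta$, and $\Gamma_k(\theta)$ is the likelihood ratio of $\mP_\theta$ to $\mP_\infty$ on $\cF_k$. Every pair $(v,\bd)$ determines a path. The paths of order $h$ correspond to the set $\cN_h$ of vectors $\bd$ for which $d_i<\infty$ exactly when $i<h$. Put
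\[
\cD_h=\Big\{\bd\in\cN_h:\ d_i\ge2m\text{ for }i<h,\ \ \sum_{i<h}I_id_i\le b-b^{3/4}\Big\},\qquad
\omega_h=\frac1{(h-1)!\,\prod_{i<h}I_i}.
\]
Counting lattice points in a simplex gives $|\cD_h|\sim\omega_hb^{h-1}$.

\emph{The post-change walk.} Let $D_0=0$ and $D_i=d_1+\cdots+d_i$. The $n$-th post-change observation is in phase $h$ if $D_{h-1}<n\le D_h$. Under $\mP_v^\bd$, with $\theta$ the true path, define
\[
S_n=\log\Gamma_{v+n-1}(\theta),\qquad T(x)=\inf\{n\ge1:S_n>x\},
\]
\[
M_\bd(x)=\mE_v^\bd T(x)-1,\qquad p_h(\bd)=\mP_v^\bd\big(D_{h-1}<T(b)\le D_h\big).
\]
We write $T_i(x)$ for the passage time of the i.i.d.\ walk with increments $Z_i$ under $f_i$. Under (N), its overshoot $O_i(x)$ over $x$ satisfies $\mE O_i(x)\to\chi_i<\infty$ and $\mE e^{-O_i(x)}\to\zeta_i>0$ as $x\to\infty$, by the renewal theorem \cite[Ch.~VIII]{Sie}.

\emph{Local constants.} Take independent $X_k$, $k\in\mathbb Z$, with law $f_{i-1}$ for $k<0$ and $f_i$ for $k\ge0$. The likelihood ratio for moving this change by $j$ steps is
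\[
\ell_i(j)=\prod_{k=0}^{j-1}\frac{f_{i-1}(X_k)}{f_i(X_k)}\quad(j\ge0),\qquad
\ell_i(j)=\prod_{k=j}^{-1}\frac{f_i(X_k)}{f_{i-1}(X_k)}\quad(j<0).
\]
Let $\pi_i=\mP(\ell_i(j)<1\text{ for all }j<0,\ \ell_i(j)\le1\text{ for all }j>0)$. The constants $\beta$ and $\eta_1$ depend on the criterion:
\begin{align*}
\text{Pollak:}&\quad \beta=1, &\eta_1&=\mE\log\sum_{j\in\mathbb Z}\ell_1(j);\\
\text{Lorden:}&\quad \beta=\mE\Big(1-\max_{j<0}\ell_1(j)\Big)^+, &\eta_1&=\mE\log\max_{j\ge0}\ell_1(j).
\end{align*}
In both cases set $\eta_h=\eta_1+\sum_{i=2}^h\mE\log\sum_{j\in\mathbb Z}\ell_i(j)$. Let $\alpha<1$ be the largest value of $\int\sqrt{f_if_j}$ over pairs with $f_i\ne f_j$. Then $\mE\sqrt{\ell_i(j)}\le\alpha^{|j|}$, and the inequality $\log(1+x)\le\sqrt x$ shows that $\eta_h<\infty$. Each half of $\log\ell_i$ is a random walk with negative drift, so $\pi_i>0$ and $\beta>0$. Finally, under (N), for $\br\in\mathbb R^L$ put
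\begin{equation}\label{eq:Sigma}
K_h=\beta\zeta_he^{-\eta_h},\qquad \Sigma(\br)=\sum_{h=1}^LK_h\,\omega_h\,b^{h-1}e^{-I_hr_h}.
\end{equation}

\section{The Algorithms}\label{sec:alg}

\subsection{D-CuSum and WD-CuSum}

The D-CuSum rule with threshold $a$ is
\[
\widehat\tau(a)=\inf\Big\{k:\max_{\theta:\,\bar v(\theta)\le k}\log\Gamma_k(\theta)>a\Big\}.
\]
The WD-CuSum rule $\widetilde\tau(a)$, with all weights equal to $\rho\in(0,1)$, stops at the first $k$ at which some path $\theta$, of order $h$ and with $\bar v(\theta)\le k$, satisfies
\[
\log\Gamma_k(\theta)+(h-1)\log\rho+n_k(\theta)\log(1-\rho)\ge a.
\]
Here $n_k(\theta)$ counts the times up to $k$ that $\theta$ assigns to phases $1,\ldots,L-1$. Recursions for both rules are given in \cite{ZFV}.

\subsection{The Dynamic Mixture Rule}

The new rule sums over paths, as in \cite{RZV}. It differs from that rule in its weights and in having a separate threshold for each phase. Let $q=1-1/m$. Start $U_1,\ldots,U_L$ and $V_1,\ldots,V_{L-1}$ at zero, and at time $k$ compute
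\begin{align*}
\bar U_1&=U_1[k-1]+\lambda_k, &\bar V_1&=V_1[k-1]+m,\\
\bar U_i&=U_i[k-1]+\bar U_{i-1}+\bar V_{i-1}, &\bar V_i&=V_i[k-1]+m(\bar U_{i-1}+\bar V_{i-1})\qquad(i\ge2),\\
U_i[k]&=\bar U_i\,e^{Z_i(X_k)}, &V_i[k]&=q\,\bar V_i\,e^{Z_i(X_k)}.
\end{align*}
For Lorden's criterion take $\lambda_k=(1-U_1[k-1])^+$, so that $U_1$ is the exponential of the CuSum statistic for $f_1$. For Pollak's criterion take $\lambda_1=1+m$ and $\lambda_k=1$ for $k\ge2$. Given $\br$ with $|r_h|\le\sqrt m$, the dynamic mixture (DM) rule is
\[
\tau^*(\br)=\inf\{k:\log U_h[k]>a_h\text{ for some }h\},\qquad a_h=b+\eta_h+I_hr_h .
\]

Unrolling the recursion gives
\begin{equation}\label{eq:unroll}
U_h[k]=\sum_{\theta\text{ of order }h,\ \bar v(\theta)\le k}w(\theta)\Gamma_k(\theta).
\end{equation}
Here $w(\theta)=\lambda_{v_1}$ if $h=1$, and $w(\theta)=(\lambda_{v_1}+mq^{d_1})\prod_{i=2}^{h-1}(1+mq^{d_i})$ if $h\ge2$. Thus the $V_i$ give extra weight to short phases, and all weights are at most $\bar w=(2m+1)^L$. Since $\bar U_1\ge\max(U_1[k-1],1)$ and $\bar U_i\ge\max(U_i[k-1],\bar U_{i-1})$, induction gives
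\begin{equation}\label{eq:dom}
U_h[k]\ge\Gamma_k(\theta)\quad\text{for every $\theta$ of order $h$ with $\bar v(\theta)\le k$.}
\end{equation}

\section{Bounds on the ARL}\label{sec:arl}

\subsection{D-CuSum}

\begin{theorem}\label{thm:dcusum}
(i) For every $b>0$,
\[
\mE_\infty\widehat\tau(b)\ \ge\ \frac{e^b}{\sum_{h=1}^L\prod_{i<h}\mE T_i(b)}\ \ge\ \frac{c\,e^b}{(1+b)^{L-1}}.
\]
(ii) Under (V), $\mE_\infty\widehat\tau(b)=O(e^b/b^{L-1})$. Under (N),
\[
\mE_\infty\widehat\tau(b)\sim\frac{(L-1)!\,I_1\cdots I_{L-1}}{\zeta_L\,\pi_1\cdots\pi_L}\cdot\frac{e^b}{b^{L-1}}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:arl}.\end{proof}

By part (i), there is a constant $C$ such that
\[
\widehat\tau_\gamma=\widehat\tau\big(b+(L-1)\log b+C\big)
\]
belongs to $\cC_\gamma$ for all large $\gamma$.

\subsection{WD-CuSum and the DM Rule}

By \cite[Theorem 1]{ZFV}, $\mE_\infty\widetilde\tau(a)\ge e^a/2$ for every choice of weights. Hence the rule $\widetilde\tau_\gamma=\widetilde\tau(b+\log2)$ with $\rho=1/b$ belongs to $\cC_\gamma$.

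\begin{theorem}\label{thm:dmarl}
Under (N), $\mE_\infty\tau^*(\br)\ge(1-o(1))\,\gamma/\Sigma(\br)$, uniformly over $|r_h|\le\sqrt m$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:arl}.\end{proof}

\section{Asymptotic Analysis}\label{sec:asy}

\subsection{Universal Lower Bounds on the WADD}

We begin with known durations. No scaling of $\bd$ with $\gamma$ is assumed.

\begin{theorem}\label{thm:oracle}
For all $\gamma>1$ and all $\bd$,
\begin{equation}\label{eq:oracle}
M_\bd(b)-C\le J_*^\bd(\gamma)\le M_\bd(b).
\end{equation}
Under (V), with the convention $S_\infty=\infty$,
\begin{equation}\label{eq:closed}
M_\bd(b)=\sum_{h=1}^L\frac{\mE\min(S_{D_h},b)-\mE\min(S_{D_{h-1}},b)}{I_h}+O(1).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:oracle}.\end{proof}

Replacing each $S_{D_h}$ in \eqref{eq:closed} by its mean gives the first-order formula of \cite{ZFV}. The two can be far apart. For $L=2$ and $d_1=\lfloor b/I_1\rfloor$, the central limit theorem gives
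\[
J_*^\bd(\gamma)=\frac b{I_1}+\Big(\frac1{I_2}-\frac1{I_1}\Big)\sqrt{\frac{b\operatorname{Var}_{f_1}Z_1}{2\pi I_1}}+o(\sqrt b).
\]

The next theorem shows that no single rule stays within a constant of $M_\bd(b)$ for all $\bd$.

\begin{theorem}\label{thm:converse}
Under (N), every $\tau\in\cC_\gamma$ satisfies
\begin{equation}\label{eq:converse}
\sum_{h=1}^LK_h\sum_{\bd\in\cD_h}\exp\Big\{-I_h\big(J^\bd(\tau)-M_\bd(b)\big)\Big\}\le1+o(1).
\end{equation}
Under (V), the same holds with other positive constants in place of the $K_h$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:converse}.\end{proof}

\subsection{Asymptotic Upper Bounds on the WADD}

\begin{theorem}\label{thm:upper}
Under (V), uniformly in $\bd$,
\begin{align}
J^\bd(\widehat\tau_\gamma)&\le M_\bd(b)+\log b\sum_{h=1}^Lp_h(\bd)\frac{L-1}{I_h}+O(1),\label{eq:upD}\\
J^\bd(\widetilde\tau_\gamma)&\le M_\bd(b)+\log b\sum_{h=1}^Lp_h(\bd)\frac{h-1}{I_h}+O(1).\label{eq:upWD}
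\end{align}
Under (N), uniformly in $\bd$ and over $|r_h|\le\sqrt m$,
\begin{equation}\label{eq:upDM}
J^\bd(\tau^*(\br))\le M_\bd(b)+\sum_{h=1}^Lp_h(\bd)\,r_h+o(1).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:upper}.\end{proof}

\subsection{Asymptotic Optimality}

\begin{theorem}\label{thm:main}
The following hold under each of Lorden's and Pollak's criteria.

(i) With no condition beyond $0<I_i<\infty$, we have $J^\bd(\widehat\tau_\gamma)-J_*^\bd(\gamma)=O(\log\log\gamma)$ and $J^\bd(\widehat\tau_\gamma)\sim J_*^\bd(\gamma)$, uniformly in $\bd$.

(ii) Under (V),
\[
\inf_{\tau\in\cC_\gamma}\sup_\bd\big[J^\bd(\tau)-J_*^\bd(\gamma)\big]=\max_{1\le h\le L}\frac{h-1}{I_h}\,\log\log\gamma+O(1).
\]
The WD-CuSum rule $\widetilde\tau_\gamma$ attains this value up to $O(1)$. So does $\widehat\tau_\gamma$ if $I_L=\min_iI_i$.

(iii) Assume (N), and let $\br=\br(\gamma)$ be of order at most $\log\log\gamma$. There are rules $\tau_\gamma\in\cC_\gamma$ with
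\begin{equation}\label{eq:target}
J^\bd(\tau_\gamma)\le M_\bd(\log\gamma)+\sum_{h=1}^Lp_h(\bd)\,r_h+o(1)\quad\text{uniformly in }\bd
\end{equation}
if and only if $\limsup\Sigma(\br)\le1$. In that case they can be taken to be DM rules. In particular,
\begin{equation}\label{eq:minimax}
\inf_{\tau\in\cC_\gamma}\sup_\bd\big[J^\bd(\tau)-M_\bd(\log\gamma)\big]=r^*+o(1),
\end{equation}
where $r^*$ is the unique solution of $\sum_hK_h\omega_h(\log\gamma)^{h-1}e^{-I_hr^*}=1$.
\end{theorem}

\begin{proof}
(i) D-CuSum with threshold $a$ uses at most $T(a)$ post-change observations, so $J^\bd(\widehat\tau(a))\le M_\bd(a)$. For $a\ge b$, restarting the walk at $T(b)$ and using Lemma~\ref{lem:walk}(a) gives $M_\bd(a)\le M_\bd(b)+C(1+a-b)$. Now apply \eqref{eq:oracle}. The ratio tends to one because $M_\bd(b)+1\ge b/\max_iI_i$ by Wald's identity.

(ii) Since $|\cD_h|\sim\omega_hb^{h-1}$, Theorem~\ref{thm:converse} gives, for every $\tau\in\cC_\gamma$ and every $h$, some $\bd\in\cD_h$ with $J^\bd(\tau)-M_\bd(b)\ge(h-1)\log b/I_h-C$. Combine this with \eqref{eq:oracle}, \eqref{eq:upD} and \eqref{eq:upWD}.

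(iii) For $\bd\in\cD_h$, Kolmogorov's inequality gives $p_h(\bd)=1-O(b^{-1/2})$. So \eqref{eq:target} implies $J^\bd(\tau_\gamma)-M_\bd(b)\le r_h+o(1)$ on $\cD_h$, and \eqref{eq:converse} yields $\Sigma(\br)\le1+o(1)$. Conversely, adding $\epsilon>0$ to every $r_h$ multiplies $\Sigma$ by at most $e^{-\epsilon\min_iI_i}$. If $\limsup\Sigma(\br)\le1$ and $\epsilon\to0$ slowly enough, the resulting DM rule is in $\cC_\gamma$ by Theorem~\ref{thm:dmarl}. It satisfies \eqref{eq:target} by \eqref{eq:upDM}. Taking all the $r_h$ equal gives \eqref{eq:minimax}.
\end{proof}

If a single $h$ maximizes $(h-1)/I_h$, as always happens for $L=2$, then
\[
r^*=\frac{(h-1)\log\log\gamma+\log(K_h\omega_h)}{I_h}+o(1).
\]
The optimality of WD-CuSum is not confined to the worst case. By \eqref{eq:converse} and \eqref{eq:upWD}, a rule in $\cC_\gamma$ can beat $\widetilde\tau_\gamma$ by more than $x$ on at most a fraction $Ce^{-I_hx}$ of $\cD_h$.

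The form of \eqref{eq:Sigma} has a heuristic explanation. An alarm falls in phase $h$ only if the earlier phases supply less than $b$ units of information. This leaves about $\omega_hb^{h-1}$ choices of $d_1,\ldots,d_{h-1}$. Each choice produces false alarms at rate $\beta\zeta_he^{-a_h}$, and these rates must add up to at most $1/\gamma$. After a change, the paths close to the true one add $\eta_h$ on average to the logarithm of the statistic. The extra delay is therefore $(a_h-b-\eta_h)/I_h=r_h$.

\section{Conclusions}\label{sec:con}

Each unknown transition before the alarm costs $\log\log\gamma$ units of information. WD-CuSum with weights $1/\log\gamma$ pays this cost up to a constant, and the DM rule is optimal up to a vanishing term. D-CuSum is first-order optimal whether or not it regenerates.

Some questions remain. The optimum $J_*^\bd(\gamma)$ for known durations is determined here only up to $O(1)$, which is why Theorem~\ref{thm:main}(iii) measures delays from the explicit quantity $M_\bd$. We have not proved a lower bound matching \eqref{eq:upD} in the transient phases. The value of $m$ was chosen to suit the proofs, and tuning for moderate $\gamma$ has not been studied.

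\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Useful Lemmas}

Asymptotic statements are proved for all large $b$. We often use that $e^{-cm}$ times a power of $b$ tends to zero.

\subsection{The Post-Change Walk}

Conditionally on the past at a stopping time, the later increments of $S$ form a walk of the same kind, with another $\bd$. The next lemma therefore also applies after such restarts.

\begin{lemma}\label{lem:walk}
(a) For $x\ge0$, we have $\mP(S_n\le x)\le e^{x/2}\alpha^n$, $\mE T(x)\le C(1+x)$, and $\mP(\inf_nS_n<-x)\le e^{-x}$.

(b) Under (V), the overshoots $S_{T(x)}-x$ are uniformly integrable over $x\ge0$ and $\bd$.
\end{lemma}

\begin{proof}
(a) We have $\mE_{f_i}e^{-Z_i/2}\le\alpha$, so Markov's inequality gives the first bound. Summing $\mP(T(x)>n)\le\min(1,e^{x/2}\alpha^n)$ gives the second. The third holds because $e^{-S_n}$ is a nonnegative supermartingale.

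(b) Apply (a) after the first visit to an interval of length one. This shows that the expected number of visits to the interval is at most $C$. Decomposing according to the position before the crossing gives
\[
\mP(S_{T(x)}-x>y)\le C\sum_i\sum_{j\ge0}\mP_{f_i}(Z_i>j+y).
\]
Under (V), the right side is integrable over $y\ge0$.
\end{proof}

Let $\sigma=T(b-m)$, and let $H$ be the phase of the $\sigma$-th post-change observation. Define
\[
G=\big\{S_\sigma\le b-m/2,\ \ |\sigma-D_j|>m^2\text{ for }0\le j<L\big\}.
\]

\begin{lemma}\label{lem:pass}
Assume (V).

(a) $\mP(G^c)=o(1/m)$ and $\mP(H=h)=p_h(\bd)+o(1/m)$.

(b) Let $y\in[b-m/4,b+m/4]$ be determined by the first $\sigma$ post-change observations and by variables independent of the post-change data. Let $N$ be a random time with $N\le T(b+m)$, and with $N\le T(y)$ on $G\cap\{T(y)\le D_H\}$. Then
\[
\mE N-1\le M_\bd(b)+\mE\big[(y-b)/I_H\big]+O(1).
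\]
Under (N), the remainder is $o(1)$.
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:walk}(b) gives $\mP(S_\sigma>b-m/2)=o(1/m)$. Put $c_0=1/(2\max_iI_i)$. If $D_j\le c_0b$, Kolmogorov's inequality gives $\mP(\sigma\le D_j+m^2)=O(1/b)$.

Suppose $c_0b<D_j<\infty$, and put $n=D_j-m^2-1$. Let $Y$ be the sum of the absolute values of the $2m^2+1$ increments after time $n$. The event $|\sigma-D_j|\le m^2$ implies $b-m-Y<S_n\le b-m$, and $Y$ is independent of $S_n$. By the Kolmogorov-Rogozin inequality \cite[Ch.~2]{Pet}, a sum of $n'$ i.i.d.\ nondegenerate variables lies in a given interval of length $x$ with probability at most $C(1+x)/\sqrt{n'}$. At least $n/L$ of the increments of $S_n$ are i.i.d. The event therefore has probability $O(m^2/\sqrt b)=O(m^{-2})$. This proves the bound on $\mP(G^c)$.

By Lemma~\ref{lem:walk}(a), conditionally on the past at $\sigma$,
\begin{equation}\label{eq:rest}
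\mE[T(b+m)-\sigma]\le Cm,\qquad \mP(T(b+m)-\sigma>n)\le e^m\alpha^n .
\end{equation}
On $G\cap\{T(b+m)\le\sigma+m^2\}$, all times from $\sigma$ to $T(b+m)$ lie in phase $H$. This gives the second claim.

(b) The last observation, \eqref{eq:rest} and (a) give $\mE(N-T(y))^+=o(1)$. They also show that $G^c$ contributes $o(1)$ to $\mE[T(y)-T(b)]$ and to $\mE[(y-b)/I_H]$. On $G$, the $m^2$ increments after $\sigma$ are i.i.d.\ from phase $H$. By the tail bound in \eqref{eq:rest}, the conditional mean of $T(y)-\sigma$ is then $\mE T_H(x)+o(1)$, evaluated at $x=y-S_\sigma\ge m/4$. The same holds with $b$ in place of $y$. Now subtract, using Wald's identity $I_h\mE T_h(x)=x+\mE O_h(x)$. The last term is bounded under (V) and converges under (N).
\end{proof}

\begin{lemma}\label{lem:count}
Assume (V). For $\bd\in\cN_h$ let $u(\bd)=\mP(T(b+m)>D_{h-1})$. Then
\[
\sum_{\bd\in\cN_h\setminus\cD_h}u(\bd)+\sum_{\bd\in\cN_h}\Big(\prod_{i<h}(1+mq^{d_i})-1\Big)u(\bd)=o(b^{h-1}).
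\]
\end{lemma}

\begin{proof}
Both sums vanish for $h=1$. For $h\ge2$, Lemma~\ref{lem:walk}(a) shows that the terms with $D_{h-1}>C_0b$ total $o(1)$, if $C_0$ is large. Consider the other $O(b^{h-1})$ vectors. Those with $\sum_{i<h}I_id_i>b+b^{3/4}$ have $u(\bd)=O(b^{-1/2})$ by Chebyshev's inequality. Only $O(b^{h-2}(m+b^{3/4}))$ of the rest lie outside $\cD_h$. This bounds the first sum. Since $\sum_{d\ge0}mq^d=m^2$, the second sum is $O(m^2b^{h-2})$.
\end{proof}

\subsection{Averaging over the Change-Point}

Let $\tau$ be a stopping time with $A=\mE_\infty\tau<\infty$. Define a probability measure for the pair $(v,X)$ by
\[
\mQ^\bd(v=j,\ X\in B)=A^{-1}\,\mP_j^\bd(X\in B,\ \tau\ge j).
\]
Under $\mQ^\bd$ we write $\theta$ for the true path and $N=\tau-v+1$. Given $v$ and $\cF_{v-1}$, the post-change observations keep their usual law.

Let $\Delta_k(\theta,\theta')$ count the times up to $k$ at which two paths assign different densities. Since $f_i\ne f_0$ for $i\ge1$, we have $\Delta_k\ge|v_1-v_1'|$ whenever $k\ge\max(v_1,v_1')$. Define
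\[
F=\sum_{\theta'}\frac{\Gamma_\tau(\theta')}{\Gamma_\tau(\theta)},
\]
where the sum is over all paths $\theta'$ with
\[
\bar v(\theta')\le\tau,\qquad \bar v(\theta')\le\max(v,v_1')+b^2,\qquad \Delta_\tau(\theta,\theta')\ge m .
\]
Set $F=0$ if $\tau=\infty$.

\begin{lemma}\label{lem:Q}
(a) For any paths $\theta,\theta'$ and any $n\ge\max(v_1,v_1')$,
\[
\mE_\theta\Big[\sqrt{\Gamma_\tau(\theta')/\Gamma_\tau(\theta)};\ n\le\tau<\infty\Big]\le\mP_\infty\big(\tau\ge\min(v_1,v_1')\big)\,\alpha^{\Delta_n(\theta,\theta')}.
\]
(b) $\mE_{\mQ^\bd}\sqrt F\le e^{-cm}$.

(c) If each event $B_j$ depends only on $(X_k)_{k\ge j-m}$, then $\mQ^\bd(B_v)\le\sup_{j>m}\mP_j^\bd(B_j)+m/A$.

(d) If $A\ge e^{b/3}$, then $\mE_{\mQ^\bd}\lambda_v=\beta+o(1)$.
\end{lemma}

\begin{proof}
(a) The process $Y_k=\sqrt{\Gamma_k(\theta')/\Gamma_k(\theta)}$ is a product of independent factors. A factor equals $1$ where the paths agree and has mean at most $\alpha$ elsewhere. So $Y$ is a supermartingale, and the left side is at most $\mE_\theta[Y_n;\tau\ge n]$. Enlarge the event to $\{\tau\ge\min(v_1,v_1')\}$, which is independent of $Y_n$.

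(b) Bound $\sqrt F$ by the sum of the square roots of its terms. Fix $v$ and $\theta'$, and put $j=|v-v_1'|$. The term of $\theta'$ occurs only if $\tau\ge n$, where $n$ is the first time $\ge\max(v,\bar v(\theta'))$ with $\Delta_n\ge m$. Moreover $\Delta_n\ge\max(m,j)$. At most $L(b^2+j+1)^{L-1}$ of the paths concerned share a given $v_1'$. For fixed $j$, the sum of $\mP_\infty(\tau\ge\min(v,v_1'))$ over the pairs $(v,v_1')$ is at most $2A$. Hence (a) gives
\[
\mE_{\mQ^\bd}\sqrt F\le2L\sum_{j\ge0}(b^2+j+1)^{L-1}\alpha^{\max(m,j)}\le e^{-cm}.
\]

(c) For $j>m$, independence gives $\mP_j^\bd(B_j,\tau\ge j)\le\mP_\infty(\tau\ge j-m)\,\mP_j^\bd(B_j)$. Sum over $j>m$, and bound each of the other $m$ terms by one.

(d) For Pollak's criterion the mean is $1+m/A$. For Lorden's, $\lambda_v=(1-\max_{1\le j<v}\ell_1(-j))^+$, with $\ell_1$ computed from the data around $v$. Restricting the maximum to $j<m$ changes $\lambda_v$ by at most $\sum_{m\le j<v}\sqrt{\ell_1(-j)}$. The $\mQ^\bd$-mean of this sum is at most
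\[
A^{-1}\sum_v\sum_{m\le j<v}\mP_\infty(\tau\ge v-j)\,\alpha^j=O(\alpha^m).
\]
By (c), the last $m$ pre-change observations are within $m/A$ in total variation of an i.i.d.\ sample from $f_0$. So the mean of the restricted variable tends to $\beta$.
\end{proof}

Call $\theta'$ \emph{near} $\theta$ if the two paths have the same order and $|v_i'-v_i|<m$ for all $i$.

\begin{lemma}\label{lem:near}
Let $\theta$ have order $h$, with $d_i\ge2m$ for $i<h$, and let $k\ge v_h+m$. If $\theta'$ has order at most $h$ and $\Delta_k(\theta,\theta')<m$, then $\theta'$ is near $\theta$. For every $\theta'$ near $\theta$,
\begin{equation}\label{eq:factor}
\frac{\Gamma_k(\theta')}{\Gamma_k(\theta)}=\prod_{i=1}^h\ell_i(v_i'-v_i),
\end{equation}
where $\ell_i$ is computed from the data around $v_i$. Different factors use disjoint sets of observations.
\end{lemma}

\begin{proof}
If $|v_1'-v_1|\ge m$, then $\Delta_k\ge m$. Suppose that $\theta'$ has no change in $(v_i-m,v_i+m)$ for some $2\le i\le h$. Then $\theta'$ uses one density on $[v_i-m,v_i+m)$, while $\theta$ uses $f_{i-1}$ on one half and $f_i\neq f_{i-1}$ on the other. Again $\Delta_k\ge m$. So each of the $h$ disjoint intervals $(v_i-m,v_i+m)$ contains a change of $\theta'$. As $\theta'$ has at most $h$ changes, it is near $\theta$. Formula \eqref{eq:factor} follows from the definition of $\ell_i$.
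\end{proof}

\section{Proofs of Theorems \ref{thm:dcusum} and \ref{thm:dmarl}}\label{app:arl}

\subsection{Proof of Theorem \ref{thm:dcusum}(i)}

Let $\tau=\widehat\tau(b)$. Its ARL $A$ is finite, because $\tau$ stops no later than the ordinary CuSum rule for $f_1$. At the alarm, some path has $\bar v(\theta)\le\tau$ and $\Gamma_\tau(\theta)>e^b$. A union bound and a change of measure give
\[
1\le e^{-b}\sum_\theta\mP_\theta\big(\tau\ge\bar v(\theta)\big).
\]
Let $\theta$ have order $h$. For each $i<h$, the statistic includes the path that jumps directly from $f_0$ to $f_i$ at time $v_i$. So $\tau\ge v_h$ requires $\tau\ge v_1$, and it requires that the partial sums of $Z_i$ over phase $i$ never exceed $b$, for each $i<h$. These events are independent, so
\[
\mP_\theta(\tau\ge v_h)\le\mP_\infty(\tau\ge v_1)\prod_{i<h}\mP(T_i(b)>d_i).
\]
Summing over $v_1$, the $d_i$ and $h$ gives $1\le e^{-b}A\sum_h\prod_{i<h}\mE T_i(b)$. Lemma~\ref{lem:walk}(a) gives the second inequality. \qed

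\subsection{Two More Lemmas}

\begin{lemma}\label{lem:hazard}
The rule $\tau=\tau^*(\br)$ satisfies $\mP_\infty(\tau=k)\le e^{-b/3}\,\mP_\infty(\tau\ge k)$ for all $k$. In particular, its ARL is at least $e^{b/3}$.
\end{lemma}

\begin{proof}
We use induction on $k$. The claim for earlier times gives $\mP_\infty(\tau\ge k-j)\le(1-e^{-b/3})^{-j}\,\mP_\infty(\tau\ge k)$. Recall that $|a_h-b|\le m$. By \eqref{eq:dom} and Lemma~\ref{lem:walk}(a), a path with $v_1=k-j$ satisfies
\[
\mP_\theta(\tau\ge k)\le\mP_\infty(\tau\ge k-j)\,e^{(b+m)/2}\alpha^j .
\]
Markov's inequality and \eqref{eq:unroll} now give
\begin{align*}
\mP_\infty(\tau=k)&\le e^{m-b}\,\bar w\sum_{\theta:\,\bar v(\theta)\le k}\mP_\theta(\tau\ge k)\\
&\le e^{(3m-b)/2}\,\bar w\,\mP_\infty(\tau\ge k)\sum_{j\ge0}L(j+1)^{L-1}\Big(\frac{\alpha}{1-e^{-b/3}}\Big)^j .
\end{align*}
The series is bounded, which proves the claim. Summing over $k$ gives the bound on the ARL.
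\end{proof}

\begin{lemma}\label{lem:typ}
Assume (V). Let $\tau$ be $\widehat\tau(b)$ or $\tau^*(\br)$, with $A<\infty$. Let $\bd\in\cD_h$ and $t=v_h+m$. There is an event $E$ with $\mQ^\bd(E^c)=o(1)$ on which
\[
t<\tau\le v+b^2,\qquad F\le e^{-cm},\qquad \bar w\sum_{\theta'\text{ near }\theta}\Gamma_t(\theta')\le e^{b-2m}.
\]
\end{lemma}

\begin{proof}
In both cases $A\ge e^{b/3}$ and $N\le T(b+m)$. Let $\mathcal B$ be the set of paths with $|v_1'-v|<m$ and $\bar v(\theta')\le v+b^2$. Its size is at most a power of $b$. Let $E$ be the intersection of the following events:
\begin{enumerate}
\item $N\le b^2$;
\item $F\le e^{-cm}$;
\item $\sup_k\Gamma_k(\theta')/\Gamma_k(\theta)\le e^{m/2}$ for all $\theta'\in\mathcal B$;
\item $\Gamma_k(\theta)\le e^{b-3m}$ for all $k\le t$.
\end{enumerate}
Each has probability $1-o(1)$. For the first use Lemma~\ref{lem:walk}(a), and for the second Lemma~\ref{lem:Q}(b). For the third use the maximal inequality for nonnegative supermartingales and Lemma~\ref{lem:Q}(c). For the fourth use Kolmogorov's inequality.

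On $E$, every path with $\bar v(\theta')\le\tau$ is counted in $F$ or belongs to $\mathcal B$. Since $\tau$ is an alarm time,
\[
e^{b-m}\le\bar w\sum_{\bar v(\theta')\le\tau}\Gamma_\tau(\theta')\le\bar w\big(1+|\mathcal B|e^{m/2}\big)\Gamma_\tau(\theta)\le e^m\,\Gamma_\tau(\theta).
\]
The fourth event now forces $\tau>t$. The last claim follows from the third and fourth events, because near paths belong to $\mathcal B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dcusum}(ii)}

Let $\theta^*$ maximize $\Gamma_\tau$ among the paths with $\bar v\le\tau$. Break ties by smallest order and then lexicographically. A change of measure gives the identity
\begin{equation}\label{eq:identity}
1=\sum_\theta\mP_\infty(\theta^*=\theta)=Ae^{-b}\sum_{h=1}^L\sum_{\bd\in\cN_h}\mE_{\mQ^\bd}\big[e^{b-S_N};\ \theta^*=\theta\big].
\end{equation}
If $\theta^*=\theta$, then $N=T(b)>D_{h-1}$. So each expectation is at most $u(\bd)$. By Lemma~\ref{lem:count}, the terms with $\bd\notin\cD_L$, including all those with $h<L$, total $o(b^{L-1})$.

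Let $\bd\in\cD_L$. On $E$, Lemma~\ref{lem:near} shows that every competing path that is not near $\theta$ is counted in $F$. Its likelihood ratio is therefore smaller than that of $\theta$. By \eqref{eq:factor}, on $E$ we have $\theta^*=\theta$ exactly when the following event $B$ occurs: for every $i$, $\ell_i(j)<1$ for $-m<j<0$ and $\ell_i(j)\le1$ for $0<j<m$. Shifts to times before $1$ are omitted here.

Lemma~\ref{lem:Q}(c), applied to $B$ and to its complement, gives $\mQ^\bd(B)\to\pi_1\cdots\pi_L$. The event $B$ is determined by time $t$. Up to that time the walk stays below $b-3m$, with probability $1-o(1)$. Afterwards its increments are i.i.d.\ from phase $L$. Under (N), conditioning at time $t$ therefore gives
\[
\mE_{\mQ^\bd}\big[e^{b-S_N};\theta^*=\theta\big]=\mE_{\mQ^\bd}\big[e^{b-S_{T(b)}};B\big]+o(1)=\zeta_L\pi_1\cdots\pi_L+o(1).
\]
Under (V), Jensen's inequality gives $\mE e^{-O_L(x)}\ge e^{-\mE O_L(x)}\ge c$, so the same expectation is bounded away from zero. Substituting into \eqref{eq:identity}, with $|\cD_L|\sim\omega_Lb^{L-1}$, proves both claims. \qed

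\subsection{Proof of Theorem \ref{thm:dmarl}}

Let $\tau=\tau^*(\br)$. We may assume $A<\infty$. Put $Y_h=e^{a_h}/U_h[\tau]$ if $\tau\ge v_h$ and $U_h[\tau]>e^{a_h}$, and put $Y_h=0$ otherwise. Divide \eqref{eq:unroll} by $U_h[\tau]$ and change the measure term by term. This gives
\begin{equation}\label{eq:dmid}
1\le\sum_h\mP_\infty\big(U_h[\tau]>e^{a_h}\big)=A\sum_he^{-a_h}\sum_{\bd\in\cN_h}\mE_{\mQ^\bd}[w(\theta)Y_h].
\end{equation}
By \eqref{eq:dom}, $Y_h$ is at most the indicator of $\{T(b+m)>D_{h-1}\}$. This event is independent of $\lambda_v$ and has probability $u(\bd)$. Also,
\[
0\le w(\theta)-\lambda_v\le\max(1,\lambda_v)\Big(\prod_{i<h}(1+mq^{d_i})-1\Big).
\]
By Lemmas \ref{lem:count} and \ref{lem:Q}(d), the inner sum in \eqref{eq:dmid} equals $\sum_{\bd\in\cD_h}\mE_{\mQ^\bd}[\lambda_vY_h]+o(b^{h-1})$.

Fix $\bd\in\cD_h$. For $k\ge t$, let $U^\circ[k]$ be the part of \eqref{eq:unroll} that comes from paths near $\theta$. After time $t$, $\log U^\circ$ is a random walk with increments $Z_h$. Let $\tau'$ be the first $k\ge t$ with $\log U^\circ[k]>a_h-1/b$. On $E$, Lemma~\ref{lem:near} and \eqref{eq:dom} give
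\[
U^\circ[\tau]\ge U_h[\tau]-\bar wF\,\Gamma_\tau(\theta)\ge e^{-1/b}\,U_h[\tau].
\]
Hence $\tau'\le\tau$ on $E\cap\{Y_h>0\}$. On this event $U^\circ[\tau']\le U_h[\tau]$. This is clear if $\tau'=\tau$, and otherwise $U^\circ[\tau']\le U_h[\tau']\le e^{a_h}<U_h[\tau]$. Thus $Y_h\le e^{a_h}/U^\circ[\tau']$ there.

On the same event we have $0<U^\circ[t]\le e^{b-2m}\le e^{a_h-m}$. Given a history up to $t$ with this property, the mean of $e^{a_h}/U^\circ[\tau']$ is $\zeta_h+o(1)$. Also $\mE_{\mQ^\bd}[\lambda_v;E^c]\le\mQ^\bd(E^c)+m/A=o(1)$. Lemma~\ref{lem:Q}(d) now yields $\mE_{\mQ^\bd}[\lambda_vY_h]\le\beta\zeta_h+o(1)$. So \eqref{eq:dmid} becomes
\[
1\le(1+o(1))\,A\sum_he^{-a_h}\beta\zeta_h\omega_hb^{h-1}=(1+o(1))\,A\,\Sigma(\br)/\gamma .
\]
This is the assertion. \qed

\section{Proof of Theorem \ref{thm:oracle}}\label{app:oracle}

Let $\theta_j$ be the path determined by $(j,\bd)$.

\emph{Upper bound.} Take the generalized CuSum rule $\tau=\inf\{k:\max_{j\le k}\Gamma_k(\theta_j)>\gamma\}$, as in \cite{Lai}. It uses at most $T(b)$ post-change observations. If its ARL $A$ is finite, then $1\le\gamma^{-1}\sum_j\mP_{\theta_j}(\tau\ge j)=A/\gamma$. So $\tau\in\cC_\gamma$.

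\emph{Lower bound.} Let $\tau\in\cC_\gamma$ have $J_{\rm P}^\bd(\tau)<\infty$. If its ARL is infinite, replace $\tau$ by $\min(\tau,n)$ with $n$ large. This keeps it in $\cC_\gamma$ and increases neither delay. So assume $\gamma\le A<\infty$.

Put $R=\sum_{j\le\tau}\Gamma_\tau(\theta_j)$. A change of measure gives $A\,\mE_{\mQ^\bd}[1/R]=\mP_\infty(R>0)\le1$. Since $\log(1+x)\le\sqrt x$,
\[
(b-S_N)^+\le(b-\log R)^++\log\frac R{\Gamma_\tau(\theta_v)}\le\frac\gamma R+\sum_{j\le\tau,\ j\ne v}\sqrt{\frac{\Gamma_\tau(\theta_j)}{\Gamma_\tau(\theta_v)}}.
\]
Lemma~\ref{lem:Q}(a), with $n=\max(v,j)$, now gives $\mE_{\mQ^\bd}(b-S_N)^+\le1+2\alpha/(1-\alpha)$. Restart the walk at $N$ and use Lemma~\ref{lem:walk}(a):
\[
\mE T(b)\le\mE_{\mQ^\bd}N+C\big(1+\mE_{\mQ^\bd}(b-S_N)^+\big).
\]
Finally, $\mE_{\mQ^\bd}N-1$ is an average of conditional delays, so it is at most $J_{\rm P}^\bd(\tau)$.

\emph{Proof of \eqref{eq:closed}.} Write $T=T(b)$. Wald's identity, applied within each phase, gives
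\[
\mE T=\sum_hI_h^{-1}\,\mE\big[S_{\min(T,D_h)}-S_{\min(T,D_{h-1})}\big].
\]
For $n\le\infty$, the difference $S_{\min(T,n)}-\min(S_n,b)$ vanishes if $T>n$. If $T\le n$, it lies between $0$ and $(S_T-b)+(S_T-S_n)^+$. Its mean is therefore bounded, by Lemma~\ref{lem:walk}. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{app:converse}

If only (V) is assumed, define $\chi_h=\sup_{x\geq 0}\mE O_h(x)$ and $\zeta_h=e^{-\chi_h}$ in this appendix, and define $K_h$ by \eqref{eq:Sigma}. In both cases,
\begin{equation}\label{eq:wald}
I_h\mE T_h(x)\le x+\chi_h+o(1)\quad\text{as }x\to\infty .
\end{equation}

\begin{lemma}\label{lem:os}
Let $S'$ be the i.i.d.\ walk with increments $Z_h$ under $f_h$. There is a bounded function $\epsilon\ge0$, with $\epsilon(y)\to0$ as $y\to\infty$, such that for every $y\in\mathbb R$, every stopping time $n\ge0$ with finite mean, and every random variable $\phi\ge0$,
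\[
\mE\big[I_hn+e^{y-S_n'-\phi}\big]\ge y+\chi_h+\log\zeta_h+1-\epsilon(y)-C\,\mE\phi .
\]
\end{lemma}

\begin{proof}
Let $\Phi(y)=\inf_n\mE[I_hn+e^{y-S_n'}]$, the infimum being over stopping times. Then $0\le\Phi(y)\le e^y$, and $\Phi$ is nondecreasing. The function $e^{-y}\Phi(y)$ is nonincreasing, equals $1$ when $e^y\le I_h$, and tends to $0$. So $\Phi$ is continuous, and $\{y:\Phi(y)=e^y\}=(-\infty,y^*]$ for a finite $y^*$.

We use two standard facts about optimal stopping with nonnegative costs \cite[Chs.~4--5]{CRS}. The process $I_hk+\Phi(y-S_k')$ is a submartingale. The first entrance time into the stopping set is optimal if it is almost surely finite. Here that time is $n^*=\inf\{k\ge0:S_k'\ge y-y^*\}$, which is finite.

Using $n^*$ in the problem started at $y+s$ gives $\Phi(y+s)\le\Phi(y)+(e^s-1)e^{y^*}$ for $s\ge0$. Hence $\Phi$ is Lipschitz, and
\[
e^{y-S_n'-\phi}\ge\Phi(y-S_n'-\phi)\ge\Phi(y-S_n')-C\phi .
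\]
The increments of the submartingale have bounded conditional absolute means, so optional sampling applies at $n$. The left side in the lemma is therefore at least $\Phi(y)-C\mE\phi$.

Under (N), Wald's identity and the renewal theorem, applied to $n^*$, give
\[
\Phi(y)=y-y^*+\chi_h+\zeta_he^{y^*}+o(1)\ge y+\chi_h+\log\zeta_h+1+o(1).
\]
Under (V), Wald's identity and the inequality $s+e^{y-s}\ge y+1$ give $\Phi(y)\ge y+1$. This is the claim in that case, since $\chi_h+\log\zeta_h=0$. The same bound shows that $\epsilon$ can be taken bounded under (N).
\end{proof}

As in Appendix~\ref{app:oracle}, assume $\gamma\le A<\infty$. For Lorden's criterion let $\lambda_k$ be as in the DM rule. For Pollak's criterion let $\lambda_k=1$ for all $k$. Then $0\le\lambda_k\le1$. The mean $\bar\lambda=\mE_{\mQ^\bd}\lambda_v$ does not depend on $\bd$ and equals $\beta+o(1)$. Let $\widetilde\mQ^\bd$ have density $\lambda_v/\bar\lambda$ with respect to $\mQ^\bd$, and write $\widetilde\mE^\bd$ for its expectation. Since $\lambda_v$ is $\cF_{v-1}$-measurable, the post-change law is unchanged, and
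\begin{equation}\label{eq:avg}
\widetilde\mE^\bd[N-T(b)]\le J^\bd(\tau)-M_\bd(b).
\end{equation}

Call a path \emph{mature} if its durations belong to $\bigcup_h\cD_h$ and $\bar v(\theta')+m\le\tau$. Let $R$ be the sum of $\lambda_{v_1'}\Gamma_\tau(\theta')$ over the mature paths. A change of measure, term by term, gives
\begin{equation}\label{eq:budget}
A\bar\lambda\sum_h\sum_{\bd\in\cD_h}\widetilde\mE^\bd\big[1/R;\ \theta\text{ is mature}\big]=\mP_\infty(R>0)\le1 .
\end{equation}
We bound each term from below. Fix $\bd\in\cD_h$, drop it from the notation, and put
\[
r=\max\big\{J^\bd(\tau)-M_\bd(b),\,-\sqrt m\big\}.
\]
The vectors with $r>\sqrt m$ contribute $O(b^Le^{-c\sqrt m})=o(1)$ to \eqref{eq:converse}. So assume $|r|\le\sqrt m$.

\medskip\noindent\textbf{Step 1: early alarms are negligible.}
On $\{N<\sigma\}$ we have $\Gamma_\tau(\theta)\le e^{b-m}$. Hence
\[
\mQ(N<\sigma,\ N\le b^2)\le\frac{e^{b-m}}A\sum_v\mP_\infty(1\le\tau-v+1\le b^2)\le b^2e^{-m}.
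\]
Combine this with Lemma~\ref{lem:walk}(a) for $\{\sigma>b^2\}$, and with $\widetilde\mQ\le C\mQ$. We obtain $\widetilde\mQ(N<\sigma)=o(1/m)$ and $\widetilde\mE(\sigma-N)^+=o(1)$.

Let $\mathcal G$ be generated by $v$ and the observations up to time $v+\sigma-1$. Put
\[
G'=G\cap\{H=h\}\cap\{N\ge\sigma\}\in\mathcal G .
\]
Kolmogorov's inequality gives $\mP(H\ne h)=O(b^{-1/2})$. With Lemma~\ref{lem:pass}(a), this shows $\widetilde\mQ(G'^c)=o(1/m)$. By \eqref{eq:rest},
\begin{equation}\label{eq:off}
\widetilde\mE[N-T(b);G'^c]\ge-\widetilde\mE(\sigma-N)^+-\widetilde\mE[T(b)-\sigma;G'^c]=-o(1).
\end{equation}

\medskip\noindent\textbf{Step 2: only near paths matter.}
On $G'$ the true path is mature. Apply Lemma~\ref{lem:near} to $\theta$ and another mature path, giving the first role to the one of larger order. It shows that every mature path is near $\theta$ or is counted in $F$.

Put $\xi=\sum_{i=1}^h\xi_i$, where $e^{\xi_i}=\sum_{|j|<m}\ell_i(j)$ and shifts to times before $1$ are omitted. For Lorden's criterion take $e^{\xi_1}=\max_{0\le j<m}\ell_1(j)$ instead. In both cases,
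\[
\sum_{|j|<m}\lambda_{v+j}\,\ell_1(j)\le e^{\xi_1}\qquad\widetilde\mQ\text{-almost surely}.
\]
This is clear for Pollak's criterion. For Lorden's, \eqref{eq:unroll} bounds the left side by $U_1[v+m-1]/\Gamma_{v+m-1}(\theta)$. As $U_1$ is a maximum of likelihood ratios, this equals $\max_{j<m}\ell_1(j)$. When $\lambda_v>0$, the terms with $j<0$ are below $\ell_1(0)=1$, which proves the inequality. Since $\xi\ge0$, \eqref{eq:factor} gives
\begin{equation}\label{eq:Rbound}
R\le e^{S_N+\xi}(1+F)\quad\text{on }G'.
\end{equation}

We also have $\widetilde\mE\xi\le\eta_h+o(1)$. The only term that involves pre-change data is $\xi_1$ under Pollak's criterion. Its mean is at most $A^{-1}\sum_v\mP_\infty(\tau\ge v-m)\,\eta_1=(1+m/A)\eta_1$.

\medskip\noindent\textbf{Step 3: optimal stopping after $\sigma$.}
Let $x=b+\eta_h+I_hr-\log\zeta_h$. On $G'$, the variable $\xi$ is $\mathcal G$-measurable, and all increments after $\sigma$ come from phase $h$. Apply Lemma~\ref{lem:os} conditionally on $\mathcal G$, with
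\[
n=N-\sigma,\qquad y=x-\xi-S_\sigma,\qquad \phi=\log(1+F)\le\sqrt F .
\]
Use \eqref{eq:Rbound}, and subtract \eqref{eq:wald} at the level $b-S_\sigma\ge m/2$. On $G'$ this gives
\[
\widetilde\mE\big[I_h(N-T(b))+e^x/R\ \big|\ \mathcal G\big]\ge I_hr+1+\eta_h-\xi-\epsilon(y)-C\,\widetilde\mE[\sqrt F\mid\mathcal G]-o(1).
\]
On $G'$ we have $y\ge m/2-O(\sqrt m)-\xi$, and $\xi$ has bounded mean. So $\widetilde\mE[\epsilon(y);G']\to0$. Integrate over $G'$, and use \eqref{eq:off}, Step 2 and Lemma~\ref{lem:Q}(b):
\[
I_h\widetilde\mE[N-T(b)]+e^x\,\widetilde\mE[1/R;G']\ge I_hr+1-o(1).
\]
By \eqref{eq:avg}, the first term is at most $I_hr$. Hence $\widetilde\mE[1/R;G']\ge(1-o(1))e^{-x}$.

Insert this into \eqref{eq:budget}, with $A\ge e^b$. We obtain $\sum_hK_h\sum_{\bd\in\cD_h}e^{-I_hr}\le1+o(1)$. A single term with $r=-\sqrt m$ would violate this bound. So $r=J^\bd(\tau)-M_\bd(b)$ in every term, and \eqref{eq:converse} follows. \qed

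\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Fix $v$ and $\bd$, and let $N=\tau-v+1$. For Lorden's criterion, condition on an arbitrary pre-change history with $\tau\ge v$. For Pollak's, condition on $\{\tau\ge v\}$. In each case below we apply Lemma~\ref{lem:pass}.

\medskip\noindent\textbf{Case 1: D-CuSum.}
Take $y$ to be the threshold of $\widehat\tau_\gamma$. Then $N\le T(y)$, and \eqref{eq:upD} follows.

\medskip\noindent\textbf{Case 2: WD-CuSum.}
If the $n$-th post-change observation is in phase $h$, the statistic is at least $S_n-(h-1)\log b-2n/b$. Hence
\[
\mP(N>n)\le\mP(S_n\le2b+2n/b)\le e^{b+n/b}\alpha^n .
\]
For a large constant $C_0$, the time $N'=\min(N,\lfloor C_0b\rfloor)$ therefore has $\mE(N-N')=o(1)$. It satisfies the hypotheses of Lemma~\ref{lem:pass}(b) with $y=b+(H-1)\log b+2C_0+1$. This gives \eqref{eq:upWD}.

\medskip\noindent\textbf{Case 3: the DM rule.}
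By \eqref{eq:dom}, $N\le T(b+m)$. Fix an integer $n_0>\max_h\eta_h$, which will tend to infinity after $b$. We need only consider phases $h$ with $D_{h-1}<\infty$ and $d_h>m^2$, since $G\cap\{H=h\}$ is empty otherwise. For each such $h$ we construct $\xi^{(h)}\in[0,n_0]$ with
\begin{equation}\label{eq:gain}
U_h[k]\ge e^{\xi^{(h)}}\,\Gamma_k(\theta)\qquad\text{for }v_h+m\le k<v_{h+1}.
\end{equation}

Suppose first that $d_i<2m$ for some $i<h$. In the induction that gives \eqref{eq:dom}, follow the true path through $V_i$ during phase $i$. This gains a factor $mq^{2m}\ge m/16$. So \eqref{eq:gain} holds with the constant $\xi^{(h)}=\eta_h$.

Suppose next that $d_i\ge2m$ for all $i<h$. Let
\[
\xi^{(h)}=\min\Big(n_0,\ \sum_{i=1}^h\xi_i\Big),\qquad e^{\xi_i}=\sum_{|j|<n_0}\ell_i(j),
\]
except that $e^{\xi_1}=\max_{0\le j<n_0}\ell_1(j)$ for Lorden's criterion.

For Lorden's criterion, $U_1$ dominates the likelihood ratio of every starting time, whatever the history. The later changes are summed with weights at least one. So \eqref{eq:gain} follows from \eqref{eq:factor}.

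For Pollak's criterion with $v\ge n_0$, \eqref{eq:gain} follows from \eqref{eq:unroll} and \eqref{eq:factor}, since all weights are at least one. If $v<n_0$, define $\ell_1$ by adjoining independent variables $X_0,X_{-1},\ldots$ with law $f_0$. The terms of $e^{\xi_1}$ with $v+j\le0$ sum to $\ell_1(1-v)W$, where $W$ depends only on the adjoined variables and $\mE W\le n_0$. The head start in $\lambda_1$ supplies the extra term $m\,\ell_1(1-v)$. So \eqref{eq:gain} holds on $\{W\le m\}$. The complement has probability at most $n_0/m$, and on it we redefine $\xi^{(h)}=0$.

Under Pollak's criterion we have also conditioned on $\{\tau\ge v\}$. Given only $\{\tau\ge v-n_0\}$, the last $n_0$ pre-change observations are i.i.d.\ with law $f_0$. By Lemma~\ref{lem:hazard}, the further conditioning changes their law by at most $n_0e^{-b/3}$ in total variation. Thus, in all cases, monotone convergence gives
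\begin{equation}\label{eq:mean}
\mE\xi^{(h)}\ge\eta_h-\delta(n_0)-o(1),\qquad\text{where }\delta(n_0)\to0\text{ as }n_0\to\infty .
\end{equation}

We next show that $\xi^{(h)}$ is nearly independent of $H$. Let $\check S$ be the walk in which the increments within $n_0$ of any $v_i$ are replaced by zero. Define $\check\sigma$ and $\check H$ from $\check S$ as $\sigma$ and $H$ were defined from $S$. Then $\check H$ is independent of $\xi^{(h)}$. With probability $1-O(n_0/m)$ we have $\sup_n|S_n-\check S_n|\le m$. On that event, both $\sigma$ and $\check\sigma$ lie between $T(b-2m)$ and $T(b)$. Since $\mE[T(b)-T(b-2m)]=O(m)$, we have $|\sigma-\check\sigma|\le m^2$ with probability $1-o(1)$. On $G$ this implies $H=\check H$. Therefore
\begin{equation}\label{eq:indep}
\mE[\xi^{(h)};\,G,\,H=h]=p_h(\bd)\,\mE\xi^{(h)}+o(1).
\end{equation}

Finally, put $y=a_H-\xi^{(H)}$ on $G$ and $y=b$ on $G^c$. By \eqref{eq:gain}, the hypotheses of Lemma~\ref{lem:pass}(b) hold. Together with \eqref{eq:mean} and \eqref{eq:indep}, that lemma gives
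\[
\mE N-1\le M_\bd(b)+\sum_hp_h(\bd)\,r_h+C\delta(n_0)+o(1),
\]
uniformly in $v$, $\bd$, $\br$ and the history. Letting $n_0\to\infty$ proves \eqref{eq:upDM}. \qed

\end{document}
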